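\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{Limit law of a second class particle at a shock\\ with several conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We consider the exclusion process with $m$ types of particles in which a particle overtakes a slower neighbor at a rate equal to the difference of their speeds. It has $m-1$ conservation laws. For $m=2$ it is TASEP, and for $m=3$ it is the Arndt--Heinzel--Rittenberg model with product stationary measures. For every Lax shock with positive densities and non-random flat initial data, we prove that a second class particle at the shock fluctuates on the scale $t^{1/3}$. Its limit law is an explicit linear combination of $m$ independent GOE Tracy--Widom variables, one for each characteristic entering the shock. We also find the joint law of the numbers of particles of each type that it crosses, and we treat general initial data, including product measures.
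\end{abstract}

\section{Introduction and main result}

The totally asymmetric particle exchange process is a basic stochastic model for a \emph{system} of conservation laws \cite{Ka,TV,SZ}. Each site of $\Z$ holds one particle of a type $a\in\{1,\dots,m\}$. The types have speeds $\theta_1>\dots>\theta_m$, and neighbors exchange places according to
\begin{equation}
ab\to ba\quad\text{at rate }\theta_a-\theta_b,\qquad a<b.
\end{equation}
For $m=2$ and $\theta=(1,0)$ this is TASEP, with type $2$ as the holes. For $m=3$ it is the totally asymmetric model of Arndt, Heinzel and Rittenberg (AHR) \cite{AHR} at the rates for which product measures are stationary. Its Euler equations are the Leroux system \cite{FT,CZ}.

We follow a shock by means of a \emph{second class particle}. Fix $k\in\{1,\dots,m-1\}$ and add one particle $*$, ranked between the types $k$ and $k+1$, with moves
\begin{equation}
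a*\to *a\ \text{ at rate }\theta_a-\beta_*\quad(a\le k),\qquad
*b\to b*\ \text{ at rate }\alpha_*-\theta_b\quad(b>k).
\end{equation}
The standard choice is $(\alpha_*,\beta_*)=(\theta_k,\theta_{k+1})$, which for TASEP gives the usual second class particle. Its position is denoted by $X_t$, and $X_0=0$.

With one conservation law the fluctuations of $X_t$ are well understood. For Bernoulli initial data they are Gaussian on the scale $t^{1/2}$ \cite{FF}. For TASEP with non-random data, Ferrari, Ghosal and Nejjar \cite{FGN}, building on \cite{FN15}, proved that the scale is $t^{1/3}$ and that the limit is a weighted difference of two independent GOE Tracy--Widom variables. Later work treats soft shocks \cite{QR,RV}, colliding shocks \cite{BF}, general data and the process in time \cite{FN23}, and certain shocks of ASEP \cite{Ne}. All these proofs use monotone couplings.

For systems much less is known. Nonlinear fluctuating hydrodynamics predicts that the genuinely nonlinear characteristic families behave as independent interfaces of the Kardar--Parisi--Zhang (KPZ) class \cite{FSS,Sp}. Tracy--Widom statistics were observed numerically in the Leroux model \cite{MS}. For the AHR model with a particular step initial condition, a product of a GUE and a Gaussian law was derived by Bethe ansatz \cite{CGHS}. The difficulty is that for $m\ge3$ the basic coupling is not monotone and, in contrast to the multi-class TASEP, merging types does not give a Markov process. We know of no previous limit law on the scale $t^{1/3}$ for a shock in such a system. We obtain one here, for every $m$.

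\subsubsection*{Main result}

Let $\rho$ be a probability vector with positive entries and put $\bar\theta(\rho)=\sum_a\rho_a\theta_a$. Under the product measure with marginal $\rho$, the current of type $a$ is $J_a(\rho)=\rho_a(\theta_a-\bar\theta(\rho))$. For $w\in\R^m$ define
\begin{equation}
\ell_z(w)=\sum_{a=1}^m\frac{w_a}{z-\theta_a},\qquad \ell'_z(w)=\partial_z\ell_z(w).
\end{equation}
On each interval $(\theta_{j+1},\theta_j)$ the function $z\mapsto\ell_z(\rho)$ is decreasing and has one zero, $\zeta_j(\rho)$. These zeros are the Riemann invariants of $\partial_t\rho+\partial_xJ(\rho)=0$, and the characteristic speeds are $\zeta_j(\rho)-\bar\theta(\rho)$; see \cite{SZ}. Densities $\rho^-$ on the left and $\rho^+$ on the right form a Lax shock of the $k$-th family exactly when
\begin{equation}\label{Lax}
\zeta_j(\rho^-)=\zeta_j(\rho^+)\quad(j\ne k),\qquad \zeta_k(\rho^-)>\zeta_k(\rho^+),
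\end{equation}
see Lemma~\ref{LemAlg}. Its speed is $v=\zeta_k(\rho^+)-\bar\theta(\rho^-)$.

The shock absorbs $m$ characteristics, $k$ from the left and $m-k$ from the right. We describe them by
\begin{equation}
(z_i,\rho^i)=\begin{cases}(\zeta_i(\rho^-),\rho^-),&1\le i\le k,\\ (\zeta_{i-1}(\rho^+),\rho^+),&k<i\le m,\end{cases}
\end{equation}
so that $z_1>\dots>z_m$, and by the constants
\begin{equation}
\delta_i=z_i-\bar\theta(\rho^i)-v,\qquad \Gamma_i=\sum_{a}\frac{\rho^i_a}{(z_i-\theta_a)^2}.
\end{equation}
Thus $\delta_i$ is the speed of the $i$-th characteristic relative to the shock. We also need the vectors $\nu,\gamma^i\in\R^m$ given by
\begin{equation}
\nu_a=\rho^-_a(z_{k+1}-\theta_a),\qquad \gamma^i_a=\frac{\nu_a}{z_i-\theta_a}.
\end{equation}
Throughout we assume \eqref{Lax} and
\begin{equation}\label{trap}
\alpha_*>z_{k+1},\qquad \beta_*<z_k .
\end{equation}
The standard choice of $(\alpha_*,\beta_*)$ always satisfies \eqref{trap}.

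Let $\eta_t(x)$ be the type at site $x$. The height function $h(x,t)\in\Z^m$ is defined by $h(0,0)=0$, by
\[
h(x,t)-h(x-1,t)=e_{\eta_t(x)}\qquad(e_1,\dots,e_m\text{ the standard basis},\ e_*=0),
\]
and by the rule that an exchange across $(x,x+1)$ changes only $h(x,\cdot)$. Put $N_t=h(X_t,t)$. The $a$-th entry of $N_t$ is the signed number of particles of type $a$ crossed by the second class particle. The entries sum to $X_t$, and their absolute values sum to the number of its steps.

\begin{thm}\label{ThmFlat}
Suppose that the initial configuration is non-random and $\sup_x|h(x,0)-x\rho^{\sgn x}|<\infty$. Let $\xi^{(1)}_{\rm GOE},\dots,\xi^{(m)}_{\rm GOE}$ be independent GOE Tracy--Widom variables. Then, jointly as $t\to\infty$,
\begin{equation}\label{main}
\frac{X_t-vt}{t^{1/3}}\Rightarrow\sum_{i=1}^m\frac{\xi^{(i)}_{\rm GOE}}{(2\Gamma_i)^{2/3}\,\delta_i},\qquad
\frac{N_t-\nu t}{t^{1/3}}\Rightarrow\sum_{i=1}^m\frac{\xi^{(i)}_{\rm GOE}}{(2\Gamma_i)^{2/3}\,\delta_i}\,\gamma^i .
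\end{equation}
Moreover $X_t$ locates the shock on this scale: for every $K>0$,
\begin{equation}\label{sharp}
t^{-1/3}\max_{|x|\le Kt^{1/3}}\big|h(X_t+x,t)-h(X_t,t)-x\rho^{\sgn x}\big|\to0\quad\text{in probability.}
\end{equation}
\end{thm}

All $m$ coefficients in \eqref{main} are nonzero. Hence the shock feels the KPZ noise of every other family, although their Riemann invariants do not jump across it. The limit does not depend on $\alpha_*$ or $\beta_*$.

For TASEP with densities $\lambda<\rho$ we have $\Gamma_1^{-1}=\lambda(1-\lambda)$, $\Gamma_2^{-1}=\rho(1-\rho)$ and $\delta_1=-\delta_2=\rho-\lambda$. After simplifying the constants of \cite{FGN}, one sees that \eqref{main} is then their Theorem~1.1.

Theorem~\ref{ThmFlat} is a special case of a result for general data, which may depend on $t$. Let $y_i=\lfloor-\delta_it\rfloor$ be the foot of the $i$-th characteristic, let $\sigma_i=(\Gamma_it)^{1/3}$, and set
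\[
f_i^t(u)=-\sigma_i^{-1}\,\ell_{z_i}\Big(h\big(y_i+\lfloor 2u\sigma_i^2/\Gamma_i\rfloor,0\big)-h(y_i,0)\Big).
\]
We make two assumptions, for all large $t$.
\begin{itemize}
\item[(A1)] $|h(x,0)-x\rho^{\sgn x}|\le(t+|x|)^{0.505}$ for all $x\in\Z$.
\item[(A2)] Each $f^t_i$ converges locally uniformly to a continuous function $f_i$, and $f^t_i(u)\le C(1+|u|)$ for $|u|\le t^{1/5}$.
\end{itemize}
Define $\bar w\in\R^m$ by the equations $\ell_{z_i}(\bar w)=t+\ell_{z_i}(h(y_i,0))$, $1\le i\le m$.

\begin{thm}\label{ThmGen}
For non-random data satisfying (A1) and (A2), the statement \eqref{sharp} holds and
\begin{equation}
\frac{N_t-\bar w}{t^{1/3}}\Rightarrow\sum_{i=1}^m\frac{\chi_i}{\Gamma_i^{2/3}\delta_i}\,\gamma^i,\qquad
\chi_i=\sup_{u\in\R}\big(\mathcal A_i(u)-u^2+f_i(u)\big),
\end{equation}
where $\mathcal A_1,\dots,\mathcal A_m$ are independent Airy$_2$ processes.
\end{thm}

\begin{cor}\label{CorProd}
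Let the types $\eta_0(x)$, $x\neq0$, be independent with laws $\rho^{\sgn x}$. Then, with independent Baik--Rains variables $\xi^{(i)}_{\rm BR}$,
\begin{equation}
t^{-1/3}\bigg(X_t-vt+\sum_{i=1}^m\frac{\ell_{z_i}(h(y_i,0))}{\Gamma_i\delta_i}\bigg)\Rightarrow\sum_{i=1}^m\frac{\xi^{(i)}_{\rm BR}}{\Gamma_i^{2/3}\delta_i}.
\end{equation}
\end{cor}

The sum on the left is a linear function of the initial data of order $t^{1/2}$, as in \cite{FF}. The corollary identifies the fluctuations that remain after it is removed. We do not treat Riemann data that produce several waves at once.

\subsubsection*{Method and outline}

Split the types into fast and slow ones. Maga and T\'oth \cite{MT} observed that, in a finite system, exchanges within either group do not affect the law of the time needed for all fast particles to pass all slow ones. This time is therefore a last passage percolation (LPP) time with row and column parameters. Their observation rests on the permutation invariance of LPP \cite{BEMSS}, which goes back to Weber \cite{We}.

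We turn this invariance into a supermartingale and a submartingale for the infinite system (Lemmas~\ref{LemFast} and~\ref{LemSlow}). They replace the monotone coupling and give $m$ linear equations for $N_t$, one for each incoming characteristic. The $m$ submartingales turn out to be almost martingales, and they jump in disjoint regions of space-time. This gives independence. The asymptotics of each LPP problem follow the scheme of \cite{Jo,FO}, using the comparison with stationary LPP from \cite{CP,Pi} and the exit point argument of \cite{EJS}.

Section~\ref{Sec2} contains the algebra of the shock, the connection with LPP and the LPP asymptotics. In Section~\ref{Sec3} we state four preliminary results, deduce the theorems from them, and then prove them. The constants $c,C>0$ do not depend on $t$ and may change from line to line.

\section{Some results on the exchange process and LPP}\label{Sec2}

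\subsection{The shock and its characteristics}

Define the macroscopic height and the characteristic directions by
\begin{equation}
H(x,s)=s\nu+(x-vs)\rho^{\sgn(x-vs)},\qquad d^i_a=\rho^i_a(z_i-\theta_a).
\end{equation}

\begin{lem}\label{LemAlg}
The Lax shocks of the $k$-th family are exactly the pairs \eqref{Lax}. For such a pair the following hold.
\begin{itemize}
\item[(a)] The numbers $\delta_i$ are distinct, positive for $i\le k$ and negative for $i>k$.
\item[(b)] $\nu+\delta_i\rho^i=d^i$, $\ \ell_{z_i}(\nu)=\ell_{z_i}(d^i)=1$, $\ \ell'_{z_i}(d^i)=0$ and $\sum_a\nu_a=v$.
\item[(c)] $\ell_{z_l}(\gamma^i)=-\Gamma_i\delta_i\mathbf 1_{l=i}$ and $\sum_a\gamma^i_a=1$. In particular the $\ell_{z_i}$ are linearly independent.
\item[(d)] $\ell_{z_i}(H(x,s))\le s$. Equality holds unless $i=k$ and $x>vs$, or $i=k+1$ and $x<vs$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q(z)=\prod_a(z-\theta_a)$ and $P^\pm(z)=Q(z)\ell_z(\rho^\pm)=\prod_j(z-\zeta_j(\rho^\pm))$. Then $\rho_a^\pm=P^\pm(\theta_a)/Q'(\theta_a)$ and $\sum_j\zeta_j(\rho^\pm)=\sum_a\theta_a-\bar\theta(\rho^\pm)$.

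The Rankine--Hugoniot condition with speed $v$ says that the two monic polynomials $P^\pm(z)(z-\bar\theta(\rho^\pm)-v)$ of degree $m$ agree at $\theta_1,\dots,\theta_m$, that is, they coincide. For $\rho^-\ne\rho^+$ this means that exactly one invariant $\zeta_k$ changes and that $\zeta_k(\rho^\mp)=\bar\theta(\rho^\pm)+v$. The Lax inequalities then reduce to $\zeta_k(\rho^-)>\zeta_k(\rho^+)$.

It follows that $\delta_i=z_i-z_{k+1}$ for $i\le k$, that $\delta_i=z_i-z_k$ for $i>k$, and that $\nu_a$ also equals $\rho_a^+(z_k-\theta_a)$. Together with $\ell_{z_i}(\rho^i)=0$, this gives (a) and (b).

For $l\ne i$, partial fractions give $\ell_{z_l}(\gamma^i)=(\ell_{z_l}(\nu)-\ell_{z_i}(\nu))/(z_i-z_l)=0$. Also $\ell_{z_i}(\gamma^i)=-\ell'_{z_i}(d^i-\delta_i\rho^i)=-\delta_i\Gamma_i$ and $\sum_a\gamma_a^i=\ell_{z_i}(\nu)$. This proves (c).

Finally $\ell_{z_i}(\rho^\pm)=0$, except that $\ell_{z_k}(\rho^+)<0<\ell_{z_{k+1}}(\rho^-)$. This proves (d).
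\end{proof}

\subsection{Last passage percolation and sorting times}

Take row parameters $\alpha_p$ and column parameters $\beta_q$ with $\min\alpha_p>\max\beta_q$. Give the cell $(p,q)$ an independent exponential weight of rate $\alpha_p-\beta_q$. Let $G(M,N)$ be the maximal weight of an up-right path from $(1,1)$ to $(M,N)$, and let it be $0$ if $MN=0$. To the point $(M,N)$ we attach the functions
\begin{equation}
\Phi(z)=\frac{\prod_{q\le N}(z-\beta_q)}{\prod_{p\le M}(\alpha_p-z)},\qquad
\Lambda(z)=\frac{\Phi'(z)}{\Phi(z)}=\sum_{p\le M}\frac1{\alpha_p-z}+\sum_{q\le N}\frac1{z-\beta_q}.
\end{equation}
We use two known facts.

\emph{Determinantal formula.} Along a down-right path, LPP is a marginal of the exponential limit of a Schur process; see \cite{DY} for this identification, \cite{OR,Jo} for the kernel and \cite{BP} for the exponential limit. Let $(M_l,N_l)$, $1\le l\le l_0$, be distinct points with positive coordinates, with $M_l$ nonincreasing and $N_l$ nondecreasing in $l$. For $T_l>0$, the probability that $G(M_l,N_l)\le T_l$ for all $l$ equals $\det(1-\mathsf K)$ on $\bigoplus_lL^2(T_l,\infty)$, where
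\begin{equation}\label{kernel}
\begin{aligned}
\mathsf K(l,x;l',x')={}&\frac1{(2\pi\I)^2}\iint\frac{\Phi_l(z)e^{-xz}}{\Phi_{l'}(z')e^{-x'z'}}\frac{dz\,dz'}{z-z'}\\
&-\frac{\mathbf 1_{l<l'}}{2\pi\I}\int\frac{\Phi_l(z)}{\Phi_{l'}(z)}e^{(x'-x)z}dz .
\end{aligned}
\end{equation}
All contours are oriented upwards and separate the $\beta$'s from the $\alpha$'s. In the double integral, $z$ goes to infinity in the directions $\pm\pi/4$, and $z'$ stays to its left and goes to infinity in the directions $\pm3\pi/4$. The last contour is a vertical line.

\emph{Burke property} (\cite{BCS}, and \cite[Proposition~4.7]{EJS2} for general parameters). For $z,z'\in(\max\beta_q,\min\alpha_p)$, add exponential weights of rate $\alpha_p-z$ at $(p,0)$ and of rate $z'-\beta_q$ at $(0,q)$. Let $G^{z,z'}$ be the passage time from $(0,0)$, and put $G^z=G^{z,z}$. Along any down-right path the increments of $G^z$ are independent exponentials. The increment from $(p-1,q)$ to $(p,q)$ has rate $\alpha_p-z$, and the one from $(p,q-1)$ to $(p,q)$ has rate $z-\beta_q$. In particular $\E G\le\E G^z=\Lambda(z)$.

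\medskip
A \emph{word} $W$ is a finite sequence of letters. Each letter is \emph{fast}, with a parameter $\alpha$, or \emph{slow}, with a parameter $\beta$, and all $\alpha$'s exceed all $\beta$'s. Let each adjacent pair (fast, slow) swap at rate $\alpha-\beta$, and allow no other move. Let $S(W)$ be the time at which the word becomes \emph{sorted}, meaning that all slow letters precede all fast ones. With $F(W,r)=\Pb(S(W)\le r)$, the backward equation reads
\begin{equation}\label{back}
\partial_rF(W,r)=\sum_{\text{adjacent (fast, slow)}}(\alpha-\beta)\big[F(W^{\rm swap},r)-F(W,r)\big].
\end{equation}

Take the fast letters from left to right as rows, and the slow letters from right to left as columns. For a gap $y$ between two letters, let $M_y$ count the fast letters on its left and $N_y$ the slow letters on its right. Write $G_y=G(M_y,N_y)$ and let $\Lambda_y$ be the attached function. The usual correspondence between TASEP and LPP gives
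\begin{equation}\label{SG}
S(W)=\max_yG_y .
\end{equation}
The invariance in the next lemma is the one used in \cite{MT}.

\begin{lem}\label{LemWord}
$F(W,r)$ is unchanged if two adjacent fast letters, or two adjacent slow letters, are exchanged. It does not decrease if a letter is deleted or if an adjacent pair (fast, slow) is swapped.
\end{lem}

\begin{proof}
The gap between two fast letters, or between two slow letters, is dominated in \eqref{SG} by a neighboring gap. The exchange does not alter $\Phi$ at any other gap, so the first claim follows from \eqref{kernel}. A deletion removes a row or a column, and a swap removes a corner cell. Neither can increase \eqref{SG}.
\end{proof}

\subsection{Connection with the exchange process}

Give the particle of type $a$ at site $x$ the label $h_a(x,s)$. Labels are preserved by the dynamics, and under (A1) every label occurs.

Say that $d\in\Z^m$ is \emph{ordered} if all its negative entries precede all its positive ones. For such $d$, let $G(d)$ be the passage time of the rectangle with $|d_a|$ rows of parameter $\theta_a$ for each $d_a<0$, and $d_b$ columns of parameter $\theta_b$ for each $d_b>0$. The function attached to this rectangle is $\Lambda(z)=\ell_z(d)$.

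\begin{lem}\label{LemFast}
The vector $h(x,s)-h(y,0)$ is always ordered. For every $y\in\Z$ and every ordered $d$,
\begin{equation}
\Pb\big(h(x,s)-h(y,0)=d\text{ for some }x\big)\le\Pb(G(d)\le s).
\end{equation}
\end{lem}

\begin{proof}
Let $d=h(x,s)-h(y,0)$. If $d_b<0$, some particle of type $b$ started in $(-\infty,y]$ and is now in $(x,\infty)$. If $d_a>0$, some particle of type $a$ started in $(y,\infty)$ and is now in $(-\infty,x]$. If both hold, the first particle has overtaken the second, so $b<a$.

Now fix $y$ and $d$. For each $d_a<0$, tag as fast the $|d_a|$ rightmost particles of type $a$ initially in $(-\infty,y]$. For each $d_b>0$, tag as slow the $d_b$ leftmost particles of type $b$ initially in $(y,\infty)$. Let $W_r$ be the word formed by the tagged particles at time $r$, with their speeds as parameters. Then $S(W_0)=G(d)$, and on the event in question $W_s$ is sorted.

The word changes only when two tagged particles exchange. They are then adjacent in $W_r$. If they belong to the same group, $F$ does not change. Otherwise the exchange is one of the moves in \eqref{back} and has the same rate. The moves of \eqref{back} that are unavailable, because untagged particles lie in between, have nonnegative terms. Hence $F(W_r,s-r)$ is a supermartingale, and $\Pb(W_s\text{ is sorted})\le F(W_0,s)$.
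\end{proof}

For the opposite inequality we use $m$ ways of splitting all particles, which we call \emph{cuts}.
\begin{itemize}
\item For $i\le k$, the fast particles of cut $i$ are those of types $1,\dots,i$. The others are slow, and $*$ has parameter $\beta_*$.
\item For $i>k$, the fast particles of cut $i$ are those of types $1,\dots,i-1$, together with $*$, which has parameter $\alpha_*$. The others are slow.
\end{itemize}
A particle of type $a$ has parameter $\theta_a$. In each cut an adjacent pair (fast, slow) exchanges at rate $\alpha-\beta$, and a pair (slow, fast) never exchanges. By \eqref{trap}, $z_i$ lies strictly between the slow and the fast parameters of cut $i$.

Fix $i$ and $w\in\Z^m$. For each fast type $a$, \emph{mark} the particle with label $w_a$. For each slow type $b$, mark the one with label $w_b+1$. If $i\in\{k,k+1\}$, mark $*$ as well. Let $Y^-_s$ be the position of the rightmost marked fast particle and $Y_s^+$ that of the leftmost marked slow particle. Set
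\begin{equation}
D_k(s)=\{y<X_s\},\qquad D_{k+1}(s)=\{y\ge X_s\},\qquad D_i(s)=\Z\ \text{ otherwise}.
\end{equation}
Then $Y_s^-\le y<Y_s^+$ holds if and only if
\begin{equation}\label{range}
y\in D_i(s),\qquad h_a(y,s)\ge w_a\ \text{ for fast }a,\qquad h_b(y,s)\le w_b\ \text{ for slow }b.
\end{equation}

Call \emph{eligible} the fast particles with label at least $w_a$, the slow particles with label at most $w_b+1$, and $*$. If $Y^-_s<Y^+_s$, let $W_s^i(w)$ be the word formed by the eligible fast particles to the left of $Y_s^+$ and the eligible slow particles to the right of $Y_s^-$. Otherwise let it be empty; it then stays empty.

Every particle in $[Y_s^-,Y_s^+]$ is eligible. So the word consists of a block of fast letters, the whole configuration on $[Y_s^-,Y_s^+]$, and a block of slow letters. We index by $y$ the gap between the sites $y$ and $y+1$. Only the gaps \eqref{range} are needed in \eqref{SG}. Counting letters, we find for these gaps
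\begin{equation}\label{Lam}
\Lambda_y(z)=\ell_z(w-h(y,s))+\Or(1)
\end{equation}
for $z$ near $z_i$, and likewise for the derivatives in $z$. Let $\pi_y=\Pb(G_y=S(W))$ for these gaps and $\pi_y=0$ for all other $y$. Here the word $W=W^i_s(w)$ is fixed, and the probability refers to the LPP weights.

\begin{lem}\label{LemSlow}
For $s\le T$, the process $F(W_s^i(w),T-s)$ is a submartingale. An exchange across $(y,y+1)$ changes it by at most $\pi_y$, and its drift is at most $C(\pi_{Y^-_s}+\pi_{Y^+_s-1})$. Moreover
\begin{equation}\label{slow}
\Pb\big(h(x,s)=w\text{ for some }x\in D_i(s)\big)\le\Pb\big(S(W_0^i(w))>s\big).
\end{equation}
\end{lem}

\begin{proof}
Whether a particle belongs to the word depends only on its order relative to the marked particles of the other group. So an exchange within a group either leaves the word unchanged or transposes two adjacent letters of that group. In both cases $F$ is unchanged.

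An exchange of a pair (fast, slow) at $(y,y+1)$ affects the word only if $Y^-\le y<Y^+$. These exchanges correspond one to one, with equal rates, to the moves in \eqref{back}. Their effect is the swap itself, with two exceptions. If $y=Y^+-1$, the fast letter is also deleted. If $y=Y^-$, the slow letter is also deleted. When both hold, the word becomes empty. By Lemma~\ref{LemWord} and \eqref{back}, the drift is nonnegative and comes from these two gaps only.

The deleted letter is the last row or the last column, and no other gap in \eqref{range} uses it. So if the old and new words are given the same weights, $S$ can decrease only when the maximum in \eqref{SG} is attained at $y$. This gives the bounds on the jumps and on the drift.

Finally, if $h(x,s)=w$ with $x\in D_i(s)$, then $x$ satisfies \eqref{range}, so $W_s^i(w)$ is not sorted. The submartingale property with $T=s$ gives \eqref{slow}.
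\end{proof}

\subsection{Some asymptotic results for LPP}

We call an array or a word \emph{regular at $z_0$} if all the numbers $\alpha_p-z_0$ and $z_0-\beta_q$ lie in a fixed compact subset of $(0,\infty)$. In that case $\Lambda$ and $\Lambda''$ are of order $n=M+N$ near $z_0$. Let $\mathcal A$ be the Airy$_2$ process.

\begin{lem}\label{LemAiry}
Consider a sequence of arrays regular at $z_0$ and points $(M_l,N_l)$ as in \eqref{kernel}. Suppose that $\sigma\to\infty$, $\Lambda_l''(z_0)/(2\sigma^3)\to1$ and $\Lambda'_l(z_0)/(2\sigma^2)\to u_l$, where $u_1>\dots>u_{l_0}$. Then, jointly in $l$,
\[
\sigma^{-1}\big(G(M_l,N_l)-\Lambda_l(z_0)\big)\Rightarrow\mathcal A(u_l)-u_l^2 .
\]
\end{lem}

\begin{proof}
Put $z=z_0+Z/\sigma$ and $x=\Lambda_l(z_0)+\sigma\xi$, and conjugate the kernel by $\Phi_l(z_0)e^{-xz_0}$. Then $\Phi_l(z)e^{-xz}$ becomes $\exp(E_l(Z)-\xi Z)$, where
\[
E_l(Z)=\frac{\Lambda_l'(z_0)}{2\sigma^2}Z^2+\sum_{p\le M_l}\varphi\Big(\frac{Z}{\sigma(\alpha_p-z_0)}\Big)-\sum_{q\le N_l}\varphi\Big(\frac{-Z}{\sigma(z_0-\beta_q)}\Big)
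\]
and $\varphi(Z)=-\log(1-Z)-Z-Z^2/2$. Since $M_l+N_l$ is of order $\sigma^3$, we have $E_l(Z)\to Z^3/3+u_lZ^2$ locally uniformly. Next,
\[
\frac{d}{dr}\,{\rm Re}\,\varphi(re^{\I\psi})=\frac{r^2(\cos3\psi-r\cos2\psi)}{|1-re^{\I\psi}|^2}.
\]
Hence ${\rm Re}\,E_l\le-c\min(|Z|^3,\sigma^2|Z|)$ on the rays $\arg Z=\pm\pi/4$, and ${\rm Re}\,E_l\ge c\min(|Z|^3,\sigma^2|Z|)$ on the rays $\arg Z=\pm3\pi/4$.

Use these rays as contours, joining the first pair by a vertical segment at ${\rm Re}\,Z=A$ and the second pair by one at ${\rm Re}\,Z'=-A$. The double integral then converges pointwise. For $\xi,\xi'$ bounded below it is at most $C_Ae^{-A(\xi+\xi')}$.

In the single integral, $\Phi_l/\Phi_{l'}$ is the reciprocal of a product of order $\sigma^2$ linear factors. On the lines ${\rm Re}\,Z=\pm A$ this gives $|e^{E_l-E_{l'}}|\le C_A(1+c({\rm Im}\,Z)^2/\sigma^2)^{-c\sigma^2}$. So this integral also converges pointwise, and it is at most $C_Ae^{-A|\xi-\xi'|}$.

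Take $A=l_0+1$ and multiply the kernel by the conjugation factor $e^{l\xi-l'\xi'}$. The result is bounded by $Ce^{-\xi}$, so the Fredholm series converges by Hadamard's inequality. Shift $Z$ by $-u_l$ and $Z'$ by $-u_{l'}$. Up to conjugation, the limit is then the extended Airy kernel at the times $-u_l$ and the positions $\xi+u_l^2$. Since $\mathcal A$ is reversible, the lemma follows.
\end{proof}

\begin{lem}\label{LemConc}
Let the array be regular at $z_0$, and let $G=G(M,N)$ and $n=M+N\ge1$. Then for $x\ge0$,
\begin{equation}\label{up}
\Pb\big(G\ge\Lambda(z_0)-c\Lambda'(z_0)^2/n+x\sqrt n\big)\le Ce^{-cx}.
\end{equation}
If in addition $\Lambda'(z_0)=\Or(1)$, then
\begin{equation}\label{low}
\Pb\big(G\le\Lambda(z_0)-x\sqrt n\big)\le Ce^{-cx}.
\end{equation}
\end{lem}

\begin{proof}
$G$ is a $C\sqrt n$-Lipschitz function of independent standard exponentials. The Poincar\'e inequality therefore gives $\Pb(|G-\E G|\ge x\sqrt n)\le Ce^{-cx}$; see \cite{Le}. For \eqref{up}, use $\E G\le\Lambda(z)$ with $z=z_0-c\Lambda'(z_0)/n$. For \eqref{low}, note that Lemma~\ref{LemAiry} with $l_0=1$ and $u_1=0$ applies to every sequence of such arrays with $n\to\infty$. Hence the median of $G$ is $\Lambda(z_0)+\Or(n^{1/3})$, uniformly.
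\end{proof}

\begin{prop}\label{PropLine}
Consider words $W$, indexed by $t\to\infty$ and regular at $z_0$, and an interval of gaps over which the maximum \eqref{SG} can be taken. Let $\Gamma>0$, $\sigma=(\Gamma t)^{1/3}$ and $u(y)=\Gamma(y-y_0)/(2\sigma^2)$, for some $y_0=y_0(t)$. Suppose that, uniformly for bounded $u(y)$, the gap $y$ belongs to the interval and
\begin{gather*}
\Lambda''_y(z_0)=2\sigma^3+o(\sigma^3),\qquad\Lambda'_y(z_0)=2\sigma^2u(y)+o(\sigma^2),\\
\Lambda_y(z_0)=t+\sigma f(u(y))+o(\sigma),
\end{gather*}
with $f$ continuous. Suppose also that $\Lambda_y(z_0)\le t+C\sigma(1+|u(y)|)$ on the whole interval. Then
\[
\sigma^{-1}(S(W)-t)\Rightarrow\sup_u\big(\mathcal A(u)-u^2+f(u)\big).
\]
\end{prop}

\begin{proof}
Discard the gaps with $M_yN_y=0$. Put $\hat G(y)=(G_y-\Lambda_y(z_0))/\sigma$ and $B^z(y)=(G_y^z-\Lambda_y(z_0))/\sigma$. By Lemma~\ref{LemAiry}, $\hat G$ converges to $\mathcal A(u)-u^2$ in finite-dimensional distributions. By the Burke property, $B^z$ has independent steps with centered fourth moments $\Or(\sigma^{-4})$. Per unit of $u$ its variance is bounded, and its drift lies between $c\sigma(z-z_0)$ and $C\sigma(z-z_0)$.

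\emph{Comparison.} Suppose that the maximizer for $G^z_{y_1}$ passes through $(1,0)$. By planarity, so does the maximizer for $G_y^z$ for each $y\ge y_1$. It must then meet the maximizer for $G_{y'}$ for each $y'\ge y$. Exchanging the final parts of the two paths, as in \cite{CP,Pi,FGN}, gives
\begin{equation}\label{comp}
\hat G(y')-\hat G(y)\le B^z(y')-B^z(y),\qquad y_1\le y\le y'.
\end{equation}
If the maximizer passes through $(0,1)$, the reverse inequality holds for $y\le y'\le y_1$.

\emph{Exit side.} We follow \cite{EJS}. Change the rates of the weights at $(p,0)$ from $\alpha_p-z$ to $\alpha_p-z'$. Under the new law, $G^{z'}(M,N)-G^{z'}(M,0)$ is a sum of independent exponentials of rates $z'-\beta_q$. This gives Rains' identity \cite{Ra},
\[
\E\, e^{(z'-z)G^{z,z'}}=\exp\int_z^{z'}\Lambda .
\]
Couple all boundary weights by scaling. If the maximizer for $G^{z,z}$ passes through $(1,0)$, then so does the one for $G^{z+\e,z}$, and in that case $G^{z+\e,z}=G^{z+\e,z+2\e}$. By the Cauchy--Schwarz inequality, this has probability at most
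\[
\E\,e^{\frac\e2(G^{z+\e,z+2\e}-G^{z+\e,z})}\le\exp\Big(\tfrac12\int_{z+\e}^{z+2\e}\Lambda-\tfrac12\int_z^{z+\e}\Lambda\Big).
\]
If $z+2\e$ lies to the left of the minimizer of $\Lambda$, the bound is at most $e^{-cn\e^3}$. The symmetric statement holds for $(0,1)$. For bounded $u(y)$, the minimizer of $\Lambda_y$ is $z_0-(u(y)+o(1))/\sigma$.

\emph{Tightness.} Fix $L$ and $K\ge2L$. Apply \eqref{comp} with $z=z_0+K/\sigma$ and $u(y_1)=-L$, and its reverse with $z=z_0-K/\sigma$ and $u(y_1)=L$. Outside an event of probability $Ce^{-cK^3}$, the increments of $\hat G$ on $|u|\le L$ lie between those of two tight random walks. Letting $K\to\infty$, we conclude that $\hat G$ converges in law in the uniform topology on $[-L,L]$.

\emph{Large $|u|$.} Take $u(y_1)=L$ and $z=z_0-L/(2\sigma)$. Then \eqref{comp} holds with probability at least $1-e^{-cL^3}$, and $B^z$ has drift at most $-cL$. By Kolmogorov's inequality on dyadic blocks, with probability at least $1-C/L^2$,
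\[
B^z(y)-B^z(y_1)\le L-\tfrac c2L\,(u(y)-L)\quad\text{for all }y\ge y_1 .
\]
Also $\hat G(y_1)\le-L^2/2$, with a probability that tends to one as $t\to\infty$ and then $L\to\infty$. On these events $\hat G(y)\le-c'L\,u(y)$ for all $u(y)\ge L$. The same argument applies for $u(y)\le-L$. By the upper bound on $\Lambda_y(z_0)$, the gaps with $|u(y)|\ge L$ are negligible as $L\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{Sec3}

We assume (A1) and (A2) and put
\begin{equation}
R=t^{0.51},\qquad\tau=t^{0.6},\qquad t'=t-\tau .
\end{equation}
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $\Or(t^{-A})$ for every $A$, uniformly in the parameters involved. We round $\bar w$ to a point of $\Z^m$. By (A1) and Lemma~\ref{LemAlg}, $\bar w=t\nu+\Or(R)$.

\subsection{Preliminary results}

The first result locates the shock up to an error $\Or(R)$.

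\begin{prop}\label{PropApriori}
There is a constant $C$ such that, for each $s\in[0,t]$, the event
\[
\Omega_s=\big\{|X_s-vs|\le CR,\ \text{ and }\ |h(x,s)-H(x,s)|\le CR\text{ for all }|x|\le t\log t\big\}
\]
holds w.o.p.
\end{prop}

For $0\le s\le t'$ write $r=t-s$ and define a window around the $i$-th characteristic by
\begin{equation}
I_i(s)=\{y\in\Z:\ |y-vs+\delta_ir|\le rt^{-0.02}\}.
\end{equation}
For large $t$ these $m$ windows are disjoint, by Lemma~\ref{LemAlg}(a).

\begin{lem}\label{LemLoc}
Let $s\le t'$ and $w=t\nu+\Or(R)$, and fix a configuration in $\Omega_s$. Then $W^i_s(w)$ has $\Or(r)$ letters, $I_i(s)\subset(Y_s^-,Y_s^+-1)$, and $\sum_{y\notin I_i(s)}\pi_y=\Or(t^{-A})$ for every $A$.
\end{lem}

Fix $\e_0>0$ smaller than all the distances $|z_i-\theta_a|$, and define
\begin{equation}
g_i(d)=\min_{|z-z_i|\le\e_0}\ell_z(d),\qquad\Psi_i(w)=\max_{y\in I_i(t')}g_i\big(w-h(y,t')\big).
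\end{equation}
The function $\Psi_i$ depends only on the heights at time $t'$. It estimates the further time that the $i$-th family needs to bring the height to the value $w$.

\begin{prop}\label{PropPsi}
\begin{itemize}
\item[(a)] On $\Omega_{t'}$, for $w=t\nu+\Or(R)$,
\[
\Psi_i(w)=\Psi_i(\bar w)+\ell_{z_i}(w-\bar w)+\Or(t^{-0.02}|w-\bar w|).
\]
\item[(b)] W.o.p., $\Psi_i(h(x,t))=\tau+\Or(t^{0.31})$ for all $i$ and all $x\in D_i(t)$ with $x=vt+\Or(R)$.
\end{itemize}
\end{prop}

\begin{prop}\label{PropIndep}
The vector $\big(\sigma_i^{-1}(\Psi_i(\bar w)-\tau)\big)_{i\le m}$ converges in law to the vector $(\chi_i)_{i\le m}$ of Theorem~\ref{ThmGen}, whose entries are independent.
\end{prop}

\subsection{Proof of Theorems~\ref{ThmFlat} and~\ref{ThmGen}}

By Propositions~\ref{PropApriori} and~\ref{PropPsi}, w.o.p.\ we have
\begin{equation}\label{linear}
\ell_{z_i}\big(h(x,t)-\bar w\big)=-\big(\Psi_i(\bar w)-\tau\big)+\Or\big(t^{-0.02}|h(x,t)-\bar w|\big)+\Or(t^{0.31})
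\end{equation}
for all $i$ and all $x\in D_i(t)$ with $x=vt+\Or(R)$.

Since $e_*=0$, we have $N_t=h(X_t-1,t)=h(X_t,t)$. Each $D_i(t)$ contains one of these two sites, so $N_t$ satisfies \emph{all} $m$ equations \eqref{linear}. The $\ell_{z_i}$ are linearly independent, so the first error term can be absorbed into the left side. By Proposition~\ref{PropIndep}, $t^{-1/3}|N_t-\bar w|$ is therefore tight. Both error terms are then $o(t^{1/3})$ in probability, and
\[
t^{-1/3}\ell_{z_i}(N_t-\bar w)\Rightarrow-\Gamma_i^{1/3}\chi_i\qquad\text{jointly in }i.
\]
Inverting this linear system with Lemma~\ref{LemAlg}(c) gives the limit in Theorem~\ref{ThmGen}.

To prove \eqref{sharp}, let $X_t-Kt^{1/3}\le x<X_t$ and put
\[
\Delta=h(x,t)-N_t-(x-X_t)\rho^- .
\]
Then $x\in D_i(t)$ and $\ell_{z_i}(\rho^-)=0$ for all $i\ne k+1$. Subtracting \eqref{linear} at $x$ and at the second class particle gives $\ell_{z_i}(\Delta)=o(t^{1/3})$ in probability for these $i$, uniformly in $x$. The common kernel of these $m-1$ functionals is $\R\rho^-$, and $\sum_a\rho_a^-=1$. Hence
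\begin{equation}\label{kernelbound}
|\Delta|\le C\max_{i\ne k+1}|\ell_{z_i}(\Delta)|+C\Big|\sum_a\Delta_a\Big| .
\end{equation}
As $\sum_a\Delta_a=1$, we obtain $\Delta=o(t^{1/3})$. The case $x\ge X_t$ is the same, with $\rho^+$ and $i\ne k$. This proves Theorem~\ref{ThmGen}.

In the setting of Theorem~\ref{ThmFlat} we have $f_i=0$ and $\bar w=t\nu+\Or(1)$. The variable $\sup_u(\mathcal A(u)-u^2)$ has the law of $2^{-2/3}\xi_{\rm GOE}$ \cite{Jo,CQR}. This gives the limit of $N_t$. Summing its coordinates gives the limit of $X_t$. \qed

\begin{proof}[Proof of Corollary~\ref{CorProd}]
Assumption (A1) holds with probability tending to one. Near $y_i$ the variables $\ell_{z_i}(e_{\eta_0(x)})$ are i.i.d., with mean $0$ and variance $\Gamma_i$. By Donsker's theorem the $f_i^t$ converge to $\sqrt2B_i$, where the $B_i$ are independent two-sided Brownian motions. By Kolmogorov's inequality the best constant in (A2) is tight.

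Along subsequences, Skorokhod's representation therefore lets us apply Theorem~\ref{ThmGen} conditionally on the initial data. The variable $\sup_u(\mathcal A(u)-u^2+\sqrt2B(u))$ has the Baik--Rains law; see \cite{CFS}. Finally, Lemma~\ref{LemAlg} gives $\sum_a\bar w_a=vt-\sum_i\ell_{z_i}(h(y_i,0))/(\Gamma_i\delta_i)+\Or(1)$.
\end{proof}

\subsection{Proofs of the preliminary results}

\subsubsection{Proof of Proposition~\ref{PropApriori}}

The rates are bounded. So w.o.p.\ $|X_s|\le Ct$, and $|h(x,s)-h(x,0)|\le Ct$ for all $|x|\le t\log t$. We claim that w.o.p., for these $x$ and all $i$,
\begin{equation}\label{twosided}
\ell_{z_i}(h(x,s))\le s+CR,\qquad\text{and}\qquad\ell_{z_i}(h(x,s))\ge s-CR\ \text{ if }x\in D_i(s).
\end{equation}
There are polynomially many $w\in\Z^m$ within distance $Ct$ of some $h(x_0,0)$ with $|x_0|\le t\log t$. It suffices to exclude, w.o.p., each such value $w$ that would violate \eqref{twosided}. Below $C_1$ is a large constant.

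\emph{Upper bound.} Suppose that $\ell_{z_i}(w)\ge s+C_1R$. The map $y\mapsto\ell'_{z_i}(w-h(y,0))$ is nondecreasing and has bounded steps. By (A1) it changes sign at some $y=x_0+\Or(t)$. The vector $d=w-h(y,0)$ then satisfies $|d|\le Ct$ and $\ell'_{z_i}(d)=\Or(1)$. By (A1) and Lemma~\ref{LemAlg}(d) we have $\ell_{z_i}(h(y,0))\le CR$, so $\ell_{z_i}(d)\ge s+R$.

By Lemma~\ref{LemFast}, the value $w$ cannot occur unless $d$ is ordered. In that case it occurs with probability at most $\Pb(G(d)\le s)$. The rectangle of $d$ need not be regular at $z_i$, because $z_i$ may fail to separate its rows from its columns. We therefore replace each row parameter $\theta_a$ by $z_i+|\theta_a-z_i|$ and each column parameter $\theta_b$ by $z_i-|\theta_b-z_i|$. No rate decreases, so the passage time decreases stochastically. The new array is regular at $z_i$, and
\[
\Lambda(z_i)=\sum_a\frac{|d_a|}{|z_i-\theta_a|}\ge\ell_{z_i}(d)\ge s+R,\qquad\Lambda'(z_i)=\ell'_{z_i}(d)=\Or(1).
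\]
Now \eqref{low} gives $G(d)>s$ w.o.p.

\emph{Lower bound.} Suppose that $\ell_{z_i}(w)\le s-C_1R$. By (A1) and \eqref{range}, the relevant gaps of $W_0^i(w)$ satisfy $y=x_0+\Or(t)$ and $y\in D_i(0)$. For these gaps, Lemma~\ref{LemAlg}(d) gives $\ell_{z_i}(h(y,0))=\Or(R)$. So $\Lambda_y(z_i)\le s-R$ by \eqref{Lam}. Their rectangles have size $\Or(t)$, so \eqref{up} and a union bound give $S(W_0^i(w))\le s$ w.o.p. Now \eqref{slow} excludes the value $w$ on $D_i(s)$. This proves \eqref{twosided}.

The vector $N_s=h(X_s-1,s)=h(X_s,s)$ satisfies both bounds in \eqref{twosided} for every $i$. Since $\ell_{z_i}(\nu)=1$, it follows that $N_s=s\nu+\Or(R)$ and $X_s=vs+\Or(R)$. For $x<X_s$, apply \eqref{kernelbound} to $\Delta=h(x,s)-N_s-(x-X_s)\rho^-$. By \eqref{twosided} we get $\Delta=\Or(R)$. The case $x\ge X_s$ is symmetric. \qed

\subsubsection{Proof of Lemma~\ref{LemLoc}}

Write $d(y)=w-h(y,s)$ and $y_c=vs-\delta_ir$. Lemma~\ref{LemAlg}(b) gives $t\nu-H(y_c,s)=rd^i$. Hence, on $\Omega_s$,
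\begin{equation}\label{dy}
d(y)=rd^i-(y-y_c)\rho^i+\Or(R)\qquad\text{for }|y-y_c|\le|\delta_i|r/2 .
\end{equation}
In cut $i$ we have $d^i_a<0$ for fast types and $d^i_b>0$ for slow types. Also $y_c-X_s=-\delta_ir+\Or(R)$, and $R=o(r)$. So \eqref{range} holds for all $y$ within distance $cr$ of $y_c$. All densities are positive, so \eqref{range} fails at distance $Cr$ on either side. This proves the first two claims.

Next we bound $S$ from below. The quantity $\Lambda_y'(z_i)$ is monotone in $y$ with bounded steps. By \eqref{dy} there is $y=y_c+\Or(R)$ with $\Lambda'_y(z_i)=\Or(1)$ and $\Lambda_y(z_i)=r+\Or(R)$. By \eqref{low}, $S(W_s^i(w))\ge r-CR$ w.o.p.

Now let $y\notin I_i(s)$ satisfy \eqref{range}. Since $y\in D_i(s)$ and $X_s=vs+\Or(R)$, Lemma~\ref{LemAlg}(d) gives $\Lambda_y(z_i)\le r+CR$. By \eqref{dy} and monotonicity, $|\Lambda'_y(z_i)|\ge crt^{-0.02}$. So \eqref{up} gives, w.o.p.,
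\[
G_y\le r+CR-crt^{-0.04}.
\]
Since $rt^{-0.04}\ge t^{0.56}$ is much larger than $R$, w.o.p.\ none of these $\Or(r)$ gaps attains the maximum. \qed

\subsubsection{Proof of Proposition~\ref{PropPsi}}

Fix a configuration in $\Omega_{t'}$. Let $w=t\nu+\Or(R)$, $y\in I_i(t')$ and $d=w-h(y,t')$. By \eqref{dy}, $d=\tau d^i+\Or(\tau t^{-0.02})$. Therefore $\ell'_{z_i}(d)=\Or(\tau t^{-0.02})$, while $\partial_z^2\ell_z(d)$ is positive and of order $\tau$ for $|z-z_i|\le\e_0$. So the minimum defining $g_i(d)$ is attained at a critical point $z(d)=z_i+\Or(t^{-0.02})$.

With $\bar d=\bar w-h(y,t')$ we have
\[
\ell_{z(d)}(w-\bar w)\le g_i(d)-g_i(\bar d)\le\ell_{z(\bar d)}(w-\bar w).
\]
Both bounds equal $\ell_{z_i}(w-\bar w)+\Or(t^{-0.02}|w-\bar w|)$. Taking the maximum over $y$ proves (a).

Apply Lemma~\ref{LemConc} at $z(d)$, with $n=\Or(\tau)$ and $x=t^{0.01}$. W.o.p., both $G(d)$ and the passage time $G_y$ of the word $W^i_{t'}(w)$ equal $g_i(d)+\Or(t^{0.31})$. Together with Lemma~\ref{LemLoc}, this gives
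\begin{equation}\label{SPsi}
S(W^i_{t'}(w))=\Psi_i(w)+\Or(t^{0.31})\qquad\text{w.o.p.}
\end{equation}

Now restart the process at time $t'$ and run it for a time $\tau$. Let $C_1$ be large. If $\Psi_i(w)<\tau-C_1t^{0.31}$, then \eqref{slow} and \eqref{SPsi} show that w.o.p.\ $h(\cdot,t)$ does not take the value $w$ on $D_i(t)$. If $\Psi_i(w)>\tau+C_1t^{0.31}$, choose $y$ attaining the maximum in $\Psi_i(w)$. Then $G(d)>\tau$ w.o.p., and Lemma~\ref{LemFast} gives the same conclusion.

Take a union bound over the polynomially many $w=t\nu+\Or(R)$. On $\Omega_t$, every height $h(x,t)$ with $x=vt+\Or(R)$ is among them. This proves (b). \qed

\subsubsection{Proof of Proposition~\ref{PropIndep}}

Fix continuity points $a_i$ of the laws of the $\chi_i$. For $0\le s\le t'$ put
\[
F_s^i=F\big(W_s^i(\bar w),\,t+\sigma_ia_i-s\big).
\]
We evaluate $\E\prod_iF_s^i$ at $s=0$ and at $s=t'$, and show that it barely changes in between.

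\emph{Time $0$.} We apply Proposition~\ref{PropLine} to $W_0^i(\bar w)$, with $z_0=z_i$, $\Gamma=\Gamma_i$ and $y_0=y_i$. The event $\Omega_0$ holds by (A1). Since $R=o(t^{2/3})$, equations \eqref{Lam} and \eqref{dy} give, for bounded $u(y)$,
\[
\Lambda_y''(z_i)=2\Gamma_it+o(t),\qquad\Lambda_y'(z_i)=\Gamma_i(y-y_i)+o(t^{2/3}).
\]
By the definition of $\bar w$, every relevant gap satisfies $\Lambda_y(z_i)=t+\sigma_if_i^t(u(y))+\Or(1)$. For $|u(y)|\le t^{1/5}$, the remaining hypotheses are (A2). For $|u(y)|>t^{1/5}$, use that $y\in D_i(0)$ and $y=\Or(t)$. Then $\Lambda_y(z_i)-t=\Or(R)$ by (A1), and $R=o(\sigma_it^{1/5})$. We conclude that
\begin{equation}\label{time0}
F_0^i\to\Pb(\chi_i\le a_i).
\end{equation}

\emph{Times in $[0,t']$.} Let $\pi_y^i$ be the probabilities attached to $W_s^i(\bar w)$. The drift of the product $\prod_iF_s^i$ consists of the drifts of the factors, and of terms in which one exchange changes at least two factors. All factors lie in $[0,1]$. By Lemma~\ref{LemSlow}, the drift is therefore bounded in absolute value by
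\begin{equation}\label{drift}
C\sum_i\big(\pi^i_{Y_s^-}+\pi^i_{Y_s^+-1}\big)+C\sum_{i\ne l}\sum_y\pi_y^i\pi_y^l ,
\end{equation}
where $Y_s^\pm$ in the $i$-th term refers to cut $i$.

A word never gains letters, so \eqref{drift} is always $\Or(t)$. On $\Omega_s$, Lemma~\ref{LemLoc} shows that $\pi^i$ is concentrated on $I_i(s)$. These windows are disjoint and avoid the two boundary gaps, so there \eqref{drift} is $\Or(t^{-A})$ for every $A$. By Proposition~\ref{PropApriori}, the expectation of \eqref{drift} is thus $\Or(t^{-A})$, uniformly in $s\le t'$. Dynkin's formula and \eqref{time0} now give
\begin{equation}\label{prod}
\E\prod_iF_{t'}^i=\prod_iF_0^i+o(1)\to\prod_i\Pb(\chi_i\le a_i).
\end{equation}

\emph{Time $t'$.} On $\Omega_{t'}$, equation \eqref{SPsi} gives
\[
\mathbf 1\{\Psi_i(\bar w)-\tau\le\sigma_ia_i-Ct^{0.31}\}-o(1)\le F_{t'}^i\le\mathbf 1\{\Psi_i(\bar w)-\tau\le\sigma_ia_i+Ct^{0.31}\}+o(1),
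\]
with non-random $o(1)$ terms. Since $t^{0.31}=o(\sigma_i)$, using \eqref{prod} at continuity points on both sides of each $a_i$ yields
\[
\Pb\big(\sigma_i^{-1}(\Psi_i(\bar w)-\tau)\le a_i\text{ for all }i\big)\to\prod_i\Pb(\chi_i\le a_i).
\]
This proves the proposition. \qed

\begin{thebibliography}{99}
\small
\bibitem{AHR} P.F. Arndt, T. Heinzel, V. Rittenberg, Spontaneous breaking of translational invariance in one-dimensional stationary states on a ring, J. Phys. A 31 (1998).
\bibitem{BCS} M. Bal\'azs, E. Cator, T. Sepp\"al\"ainen, Cube root fluctuations for the corner growth model associated to the exclusion process, Electron. J. Probab. 11 (2006).
\bibitem{BEMSS} E. Bates, E. Emrah, J. Martin, T. Sepp\"al\"ainen, E. Sorensen, Permutation invariance in last-passage percolation and the distribution of the Busemann process, preprint (2025).
\bibitem{BP} A. Borodin, S. P\'ech\'e, Airy kernel with two sets of parameters in directed percolation and random matrix theory, J. Stat. Phys. 132 (2008).
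\bibitem{BF} A. Bufetov, P.L. Ferrari, Shock fluctuations in TASEP under a variety of time scalings, arXiv:2003.12414.
\bibitem{CZ} L. Cantini, A. Zahra, Hydrodynamic behavior of the 2-TASEP, arXiv:2201.11982.
\bibitem{CP} E. Cator, L. Pimentel, On the local fluctuations of last-passage percolation models, Stochastic Process. Appl. 125 (2015).
\bibitem{CGHS} Z. Chen, J. de Gier, I. Hiki, T. Sasamoto, Exact confirmation of 1D nonlinear fluctuating hydrodynamics for a two-species exclusion process, arXiv:1803.06829.
\bibitem{CFS} S. Chhita, P.L. Ferrari, H. Spohn, Limit distributions for KPZ growth models with spatially homogeneous random initial conditions, Ann. Appl. Probab. 28 (2018).
\bibitem{CQR} I. Corwin, J. Quastel, D. Remenik, Continuum statistics of the Airy$_2$ process, Comm. Math. Phys. 317 (2013).
\bibitem{DY} E. Dimitrov, Z. Yang, A note on last passage percolation and Schur processes, arXiv:2510.04713.
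\bibitem{EJS} E. Emrah, C. Janjigian, T. Sepp\"al\"ainen, Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique, Probab. Math. Phys. 4 (2023).
\bibitem{EJS2} E. Emrah, C. Janjigian, T. Sepp\"al\"ainen, Anomalous geodesics in the inhomogeneous corner growth model, arXiv:2408.13382.
\bibitem{FF} P.A. Ferrari, L.R.G. Fontes, Shock fluctuations in the asymmetric simple exclusion process, Probab. Theory Related Fields 99 (1994).
\bibitem{FGN} P.L. Ferrari, P. Ghosal, P. Nejjar, Limit law of a second class particle in TASEP with non-random initial condition, Ann. Inst. H. Poincar\'e Probab. Statist. 55 (2019).
\bibitem{FN15} P.L. Ferrari, P. Nejjar, Anomalous shock fluctuations in TASEP and last passage percolation models, Probab. Theory Related Fields 161 (2015).
\bibitem{FN23} P.L. Ferrari, P. Nejjar, The second class particle process at shocks, arXiv:2309.09570.
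\bibitem{FO} P.L. Ferrari, A. Occelli, Universality of the GOE Tracy--Widom distribution for TASEP with arbitrary particle density, Electron. J. Probab. 23 (2018).
\bibitem{FSS} P.L. Ferrari, T. Sasamoto, H. Spohn, Coupled Kardar--Parisi--Zhang equations in one dimension, J. Stat. Phys. 153 (2013).
\bibitem{FT} J. Fritz, B. T\'oth, Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas, Comm. Math. Phys. 249 (2004).
\bibitem{Jo} K. Johansson, Discrete polynuclear growth and determinantal processes, Comm. Math. Phys. 242 (2003).
\bibitem{Ka} V. Karimipour, Multispecies asymmetric simple exclusion process and its relation to traffic flow, Phys. Rev. E 59 (1999).
\bibitem{Le} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
\bibitem{MT} B. Maga, B. T\'oth, Microscopic sorting in a multispecies exclusion process, arXiv:2610.08135.
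\bibitem{MS} C.B. Mendl, H. Spohn, Searching for the Tracy--Widom distribution in nonequilibrium processes, arXiv:1512.06292.
\bibitem{Ne} P. Nejjar, KPZ statistics of second class particles in ASEP via mixing, Comm. Math. Phys. 378 (2020).
\bibitem{OR} A. Okounkov, N. Reshetikhin, Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram, J. Amer. Math. Soc. 16 (2003).
\bibitem{Pi} L. Pimentel, Local behaviour of Airy processes, J. Stat. Phys. 173 (2018).
\bibitem{QR} J. Quastel, M. Rahman, TASEP fluctuations with soft-shock initial data, arXiv:1801.06143.
\bibitem{RV} M. Rahman, B. Vir\'ag, Infinite geodesics, competition interfaces and the second class particle in the scaling limit, arXiv:2112.06849.
\bibitem{Ra} E.M. Rains, A mean identity for longest increasing subsequence problems, arXiv:math/0004082.
\bibitem{SZ} G.M. Sch\"utz, A. Zahra, Hydrodynamics and boundary-induced phase transitions in the $n$-species particle-exchange process, arXiv:2605.07615.
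\bibitem{Sp} H. Spohn, Nonlinear fluctuating hydrodynamics for anharmonic chains, J. Stat. Phys. 154 (2014).
\bibitem{TV} B. T\'oth, B. Valk\'o, Onsager relations and Eulerian hydrodynamic limit for systems with several conservation laws, J. Stat. Phys. 112 (2003).
\bibitem{We} R.R. Weber, The interchangeability of $\cdot/M/1$ queues in series, J. Appl. Probab. 16 (1979).
\end{thebibliography}

\end{document}
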